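\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bz}{\bar z}
\newcommand{\bS}{\bar S}
\newcommand{\bV}{\bar V}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}

\begin{document}

\title{Asymptotics of work distributions: Universality classes for anharmonic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the far tail of the work distribution of an overdamped Langevin particle in a polynomial potential, at fixed temperature and finite duration. Let the potential have degree $p\ge4$ and its time derivative degree $m$. Under a non-degeneracy condition on the driving, we prove that the weak-noise formula of Nickelsen and Engel holds with relative error $O(\beta^{-1}|W|^{-2/m})$, so that it becomes exact in the tail at every temperature. We then evaluate it. The density is asymptotic to $|W|^{p/(2m)-1}$ times the exponential of a polynomial of degree $2p-2$ in $|W|^{1/m}$. The leading term is also established for general smooth protocols. For the evolving double-well all constants are found in closed form.
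\end{abstract}

\section{Introduction}

Free-energy estimates based on the Jarzynski equality \cite{Jar} depend on work values that are rarely observed. Measured histograms therefore have to be extrapolated, and this requires the functional form of the tail of the work distribution $P(W)$.

Engel \cite{Engel} and Nickelsen and Engel \cite{NE} expressed $P(W)$ through an optimal trajectory and a fluctuation determinant. Their formula comes from a formal saddle-point expansion, with a relative error $O(1/\beta)$ at fixed $W$. For a breathing parabola it gives the universal form $|W|^{-1/2}e^{-c|W|}$. The identification of further universality classes was left open in \cite{NE}.

Explicit tails have since been found for the logarithmic-harmonic potential \cite{Ryabov}, the V-potential \cite{Holubec} and stochastically driven harmonic traps \cite{MK}. For quartic potentials the formula has been evaluated numerically \cite{NE,NE2,Holubec}, and an empirical tail with fitted exponents has been proposed \cite{PR}. The work closest to ours is that of Holubec et al.\ \cite{Holubec}. They conjectured that the tail has the same form as for a sudden quench. They found numerically that this fails for potentials steeper than the parabola, and asked why. To our knowledge the correct form for such potentials has not been determined. Nor has it been shown that the weak-noise formula describes their tails at fixed $\beta$.

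We answer both questions for polynomial potentials. At a distance $R$ from the origin the relaxation time is of order $R^{2-p}$. For $p>2$ every smooth protocol is therefore slow as seen from the far tail, which is the opposite of a quench. The optimal trajectory follows the minimum of a tilted potential, apart from two short boundary layers. After rescaling, the noise strength is $R^{-p}/\beta$ and the duration is $TR^{p-2}$. Their product tends to zero, and we show that it bounds the error of the Gaussian approximation.

Trajectories resting in a tilted minimum are familiar from the weak-noise theory of long-time averages \cite{NT,Meerson}. Sharp Laplace asymptotics on path space are available for a fixed time interval \cite{BenArous,DFJV,GSV}, and in \cite{DFJV} they are turned into tail estimates by scaling. These results do not apply directly here because the rescaled interval diverges. The boundary layers are treated by the method of \cite{VBK}.

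Section \ref{sec:be} sets up the problem and states the results. Section \ref{sec:opt} constructs the optimal trajectory, section \ref{sec:det} evaluates the determinant, and section \ref{sec:fl} controls the non-Gaussian fluctuations. Examples follow in section \ref{sec:ex} and conclusions in section \ref{sec:conc}. Appendices A--C contain the more technical estimates.

\section{Basic equations}\label{sec:be}

For $0\le t\le T$ let
\begin{equation}
 \dot x=-V'(x,t)+\sqrt{2/\beta}\;\xi(t),\qquad W[x]=\int_0^T\!\d t\;\dot V(x(t),t),
\end{equation}
where $\xi$ is standard white noise. Primes and dots on $V$ denote partial derivatives in $x$ and $t$. The initial point has the density $e^{-\beta V(x,0)}/Z_0$.

The optimal trajectory $\bar x$ minimizes $S[x]=V(x_0,0)+\frac14\int(\dot x+V')^2\d t$ subject to $W[x]=W$. A bar denotes evaluation on $\bar x$, and $i\bar q$ is the real Lagrange multiplier of \cite{NE}. The fluctuation operator is
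\[
 A=-\frac{\d^2}{\d t^2}+\bV''^2+\bV'\bV'''-(1-i\bar q)\dot{\bV}'',
\]
with boundary conditions $\dot\varphi(0)=\bV''_0\varphi(0)$ and $\dot\varphi(T)=-\bV''_T\varphi(T)$. Its determinant is $\det A=2[\dot\chi(T)+\bV_T''\chi(T)]$, where $A\chi=0$, $\chi(0)=1$ and $\dot\chi(0)=\bV_0''$ \cite{GY,KM}. For $g$ equivalent minimizers, the formula of \cite{NE} is
\begin{equation}\label{eq:NE}
 P_{\rm NE}(W)=g\,\frac{\sqrt2\,{\cal N}}{Z_0}\,
 \frac{e^{-\beta\bS}}{\sqrt{\det A\,\langle\dot{\bV}'|A^{-1}|\dot{\bV}'\rangle}},
 \qquad {\cal N}=\exp\Big(\frac12\int_0^T\!\bV''\d t\Big).
\end{equation}

We consider potentials
\begin{equation}
 V(x,t)=\sum_{j=0}^p a_j(t)x^j,\qquad p\ge4\text{ even},\quad a_p>0,\quad a_j\in C^\infty[0,T].
\end{equation}
Let $m\ge1$ be the largest $j$ with $\dot a_j\not\equiv0$, and let $\sigma=\pm1$ be the sign of $W$ in the tail of interest. We put
\[
 n=p-1,\qquad \kappa(t)=p\,a_p(t),\qquad b(t)=\sigma\,\dot a_m(t).
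\]
The complete asymptotics will be derived under the following hypothesis.
\begin{quote}
(H) $b(t)>0$ on $[0,T]$. If $m$ is even, $V$ is even in $x$.
\end{quote}
For odd $m$ the reflection $x\to-x$ changes the sign of $b$, so both tails are covered whenever $\dot a_m$ has no zero. For even $m$ and $b<0$ the work is bounded on that side. We set $g=1$ for odd $m$ and $g=2$ for even $m$, and define
\begin{equation}\label{eq:E}
 \cE=\int_0^T\!\d t\,\Big(\frac{b^{2n}}{\kappa^{2m}}\Big)^{1/(2n-m)},\qquad s_{2n}=\frac14\,\cE^{\,1-2n/m}.
\end{equation}

\begin{theorem}\label{th1}
Assume (H) and let $\beta_0>0$. There are constants $W_0,C_0$ such that for all $\beta\ge\beta_0$ and $\sigma W\ge W_0$ there are exactly $g$ optimal trajectories, the work has a continuous density, and
\begin{equation}\label{eq:main1}
 \Big|\frac{P(W)}{P_{\rm NE}(W)}-1\Big|\le\frac{C_0}{\beta\,|W|^{2/m}} .
\end{equation}
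\end{theorem}

\begin{theorem}\label{th2}
Assume (H). For fixed $\beta$ and $\sigma W\to\infty$,
\begin{equation}\label{eq:main2}
 P(W)=\frac{C_*}{Z_0}\,|W|^{\frac{p}{2m}-1}
 \exp\Big(-\beta\sum_{j=0}^{2p-2}s_j|W|^{j/m}-\sum_{j=0}^{p-2}d_j|W|^{j/m}\Big)
 \big(1+O(|W|^{-1/m})\big).
\end{equation}
The constants $C_*,s_j,d_j$ do not depend on $\beta$. The leading coefficient $s_{2p-2}$ is given by \eqref{eq:E}, $C_*$ and $d_{p-2}$ by \eqref{eq:C}, and the others by a finite recursion. For even $V$ only even $j$ occur and the error is $O(|W|^{-2/m})$.
\end{theorem}

\begin{theorem}\label{th3}
Drop (H). In \eqref{eq:E} replace $b$ by $|b|$ for odd $m$ and by $\max(b,0)$ for even $m$. If $\cE>0$, then for fixed $\beta$
\[
 \lim_{w\to\infty}w^{-(2p-2)/m}\ln{\rm Prob}(\sigma W[x]\ge w)=-\beta s_{2p-2}.
\]
\end{theorem}

The universality classes are thus labelled by the pair $(p,m)$. Setting $p=2$ formally in \eqref{eq:main2} gives the Gaussian of the sliding parabola for $m=1$ and the form $|W|^{-1/2}e^{-c|W|}$ of the breathing parabola for $m=2$.

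\section{The optimal trajectory}\label{sec:opt}

\subsection{Rescaling}

Write $W=\sigma R^m$ and introduce
\[
 \delta=1/R,\quad \eps=\delta^{p-2},\quad \hbar=\delta^p/\beta,\quad L=T/\eps,\qquad z=x/R,\quad\tau=t/\eps .
\]
Then $\hbar L=T/(\beta R^2)$. From now on $c,C$ are positive constants independent of $\delta$ and of $\beta\ge\beta_0$. The symbol $o(1)$ refers to $\delta\to0$, uniformly in $\beta\ge\beta_0$. The functions
\[
 v(z,t)=\delta^pV(z/\delta,t),\qquad f(z,t)=\sigma\delta^m\dot V(z/\delta,t),\qquad u=\tfrac14v_z^2-\lam f
\]
are polynomials in $z$ and $\delta$. Here $\lam>0$ is a multiplier to be fixed below. With $t=\eps\tau$ understood, define
\begin{gather*}
 J[z]=\tfrac12v(z_0,0)+\tfrac12v(z_L,T)+\int_0^L\!u\,\d\tau,\qquad I[z]=J[z]+\tfrac14\int_0^L\!z_\tau^2\,\d\tau,\\
 K[z]=\tfrac12\int_0^L\!v_{zz}\,\d\tau,\qquad w[z]=\eps\int_0^L\!f\,\d\tau .
\end{gather*}
The constraint $W[x]=W$ reads $w[z]=1$.

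Let $\WW_\hbar$ be Wiener measure with variance $2\hbar$ per unit time and Lebesgue-distributed initial point. The diffusion does not explode, so the formulas of Girsanov and It\^o give exactly
\begin{equation}\label{eq:gir}
 {\rm Prob}(\d z)=\frac R{Z_0}\exp\Big(\frac\beta2W[x]-\frac{\lam w[z]}{\hbar\eps}\Big)\mu(\d z),
 \qquad \mu=e^{-J/\hbar+K}\,\WW_\hbar .
\end{equation}
If $D$ denotes the density of $w$ under $\mu$, then
\begin{equation}\label{eq:PD}
 P(W)=\frac{R^{1-m}}{Z_0}\,e^{\beta W/2-\lam/(\hbar\eps)}\,D(1).
\end{equation}
The Euler--Lagrange equation of $I$ is
\begin{equation}\label{eq:ELE}
 z_{\tau\tau}=2u_z,\qquad z_\tau(0)=v_z(z_0,0),\qquad z_\tau(L)=-v_z(z_L,T).
\end{equation}
This is the equation of \cite{NE} with $1-i\bar q=2\sigma\lam R^{2n-m}$. The second variation of $I$ is $Q/2$, where
\begin{equation}
 Q[y]=v_{zz}(z_0,0)\,y_0^2+v_{zz}(z_L,T)\,y_L^2+\int_0^L\!(y_\tau^2+2u_{zz}y^2)\,\d\tau .
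\end{equation}

\subsection{The boundary layer}\label{sec:layer}

Freeze $t$ and put $\delta=0$. Then $v=\kappa z^p/p$, $f=bz^m$ and $u=u^\circ:=\kappa^2z^{2n}/4-\lam bz^m$. The global minimum of $u^\circ$ is attained only at
\[
 z_*(t)=\Big(\frac{2\lam m\,b}{n\kappa^2}\Big)^{1/(2n-m)}
\]
and, for even $m$, at $-z_*$. We have
\begin{equation}
 U(z):=u^\circ(z)-u^\circ(z_*)=\tfrac14\kappa^2z_*^{2n}\,\Pi(z/z_*),\qquad
 \Pi(y)=y^{2n}-1-\tfrac{2n}m(y^m-1).
\end{equation}
The minimum is non-degenerate:
\[
 \omega(t):=\sqrt{2U_{zz}(z_*)}=\Omega\,\kappa z_*^{\,p-2},\qquad \Omega=\sqrt{n(2n-m)} .
\]
The leading-order constraint $\int_0^Tbz_*^m\d t=1$ fixes $\lam=\lam_0:=2n\,s_{2n}/m$. At this value $\frac14\int_0^T\kappa^2z_*^{2n}\d t=s_{2n}$.

A boundary layer minimizes
\begin{equation}\label{eq:half}
 \tfrac12v(z_0)+\int_0^\infty\big(\tfrac14z_\tau^2+U(z)\big)\d\tau .
\end{equation}
A path of finite action converges to a well. By symmetry we may take this to be $z_*$, and for even $m$ we may take $z_0\ge0$. Since $z_\tau^2/4+U\ge|z_\tau|\sqrt U$, the functional is at least $v(z_0)/2+|\int_{z_0}^{z_*}\sqrt U\d z|$. This bound decreases for $z_0<0$ and increases for $z_0>z_*$. In between, its derivative has the sign of
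\[
 y^{2n}-\Pi(y)=\tfrac{2n}m(y^m-\theta^m),\qquad y=z_0/z_*,\qquad \theta=\big(1-\tfrac m{2n}\big)^{1/m}.
\]
The minimizer is therefore unique, up to sign for even $m$. It is the increasing solution of $\zeta_\tau=2\sqrt{U(\zeta)}$ with $\zeta(0)=\theta z_*$, and it satisfies $\zeta_\tau(0)=v_z$. Its action is
\begin{equation}\label{eq:B}
 B_t=\kappa z_*^p\Big(\frac{\theta^p}{2p}+\frac12\int_\theta^1\!\sqrt\Pi\,\d y\Big).
\end{equation}
Separation of variables gives $z_*-\zeta\sim z_*\Lambda e^{-\omega\tau}$, with
\begin{equation}\label{eq:Lam}
 \Lambda=(1-\theta)\exp\int_\theta^1\Big(\frac\Omega{\sqrt\Pi}-\frac1{1-y}\Big)\d y .
\end{equation}

The positive function $\zeta_\tau$ solves the linearized equation. At $\tau=0$ we have $\zeta_\tau=v_z$ and $\zeta_{\tau\tau}=v_zv_{zz}-2\lam f_z$. A partial integration then yields
\begin{equation}
 v_{zz}y_0^2+\int_0^\infty\!\big(y_\tau^2+2U_{zz}(\zeta)y^2\big)\d\tau
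 =\frac{2\lam f_z}{v_z}\Big|_{\theta z_*}y_0^2+\int_0^\infty\!\Big(y_\tau-\frac{\zeta_{\tau\tau}}{\zeta_\tau}y\Big)^2\d\tau .
\end{equation}
This form is strictly positive. It is also a compact perturbation of $\int(y_\tau^2+\omega^2y^2)\d\tau$. Hence it is coercive on $H^1(0,\infty)$.

\subsection{Expansion to all orders}\label{sec:exp}

Let $\lam$ lie in a compact neighbourhood of $\lam_0$, and let $\zeta^0,\zeta^T$ be the layers at $t=0$ and $t=T$. Consider the path
\[
 z_*(\eps\tau)+[\zeta^0(\tau)-z_*(0)]+[\zeta^T(L-\tau)-z_*(T)].
\]
For small $\delta$, and for all $z$ within a small fixed sup-distance $\eta_0$ of this path,
\begin{equation}\label{eq:coer}
 Q[y]\ge c\,\|y\|_{H^1(0,L)}^2 .
\end{equation}
To see this, choose $\pi_1^2+\pi_2^2+\pi_3^2=1$ with supports in $[0,2l]$, $[l,L-l]$ and $[L-2l,L]$, and with $|\partial_\tau\pi_j|\le C/l$. Then
\[
 Q[y]=\sum_jQ[\pi_jy]-\sum_j\int(\partial_\tau\pi_j)^2y^2\,\d\tau .
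\]
On the outer supports $Q$ is close to the coercive half-line forms. On the middle one $2u_{zz}$ is close to $\omega^2$. Taking first $l$ large and then $\eta_0,\delta$ small proves \eqref{eq:coer}.

Now insert the formal series
\begin{equation}\label{eq:series}
 z(\tau)=\sum_{k\ge0}\delta^k\big[Z_k(\eps\tau)+Y^0_k(\tau)+Y^T_k(L-\tau)\big]
\end{equation}
into \eqref{eq:ELE}. The outer part solves $\eps^2\ddot Z=2u_z(Z,t)$. This determines the $Z_k$ algebraically from $Z_0=z_*$, because $\omega>0$. In particular $Z=z_\delta+O(\eps^2)$, where $z_\delta(t)=z_*+O(\delta)$ is the minimum of $u(\cdot,t)$.

The layer at $t=0$ solves
\[
 Y_{\tau\tau}=2u_z(Z+Y,\eps\tau)-2u_z(Z,\eps\tau),\qquad Y_\tau(0)+\eps\dot Z(0)=v_z(Z(0)+Y(0),0).
\]
At order zero, $Y_0^0=\zeta^0-z_*(0)$. At order $k\ge1$, the quantities $-\partial_\tau^2Y_k+2U_{zz}(\zeta)Y_k$ and $\partial_\tau Y_k(0)-v_{zz}Y_k(0)$ are given by terms already known, and the source decays exponentially. By coercivity there is a unique solution in $H^1$, and it decays exponentially too. The layer at $t=T$ is treated in the same way. All coefficients are smooth in $\lam$.

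The series truncated at order $k$ solves \eqref{eq:ELE} up to $O(\delta^{k+1})$. The gradient of $I$ there is $O(\delta^{k+1}\sqrt L)$ in the dual of $H^1$. By \eqref{eq:coer}, for $k\ge p$ there is an exact solution $\bz$ within $O(\delta^{k+1}\sqrt L)$ of it in $H^1$. This solution is unique in the $\eta_0$-tube and depends smoothly on $\lam$.

Substituting \eqref{eq:series} shows that $\eps I[\bz]$, $\eps K[\bz]$ and $w[\bz]$ have asymptotic power series in $\delta$, with coefficients smooth in $\lam$. The leading term of $w[\bz]$ is $(\lam/\lam_0)^{m/(2n-m)}$, whose derivative is positive. Hence $w[\bz]=1$ has a solution $\lam=\lam_0+O(\delta)$, which again has an asymptotic power series. We fix this $\lam$ from now on and write $\bar I=I[\bz]$, $\bar K=K[\bz]$. Appendix A shows that $R\bz$, and for even $m$ also $-R\bz$, are the only optimal trajectories. We obtain
\begin{equation}\label{eq:Sbar}
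 \bS=-\frac W2+R^{2n}(\eps\bar I+\lam)=\sum_{j=0}^{2n}s_jR^j+O(\delta),
\end{equation}
with $s_{2n}$ as in \eqref{eq:E}. The right-hand side of the first equality is stationary in $\lam$, since $\partial_\lam\bar I=-w[\bz]/\eps$.

\section{Calculating the determinant}\label{sec:det}

From now on $Q$ is evaluated on $\bz$, and ${\cal A}=-\partial_\tau^2+2u_{zz}$ is the associated operator. Let ${\cal A}\chi=0$ with $\chi(0)=1$ and $\chi_\tau(0)=v_{zz}(\bz_0,0)$. Define
\[
 \cF=\chi_\tau(L)+v_{zz}(\bz_L,T)\chi(L),\qquad \Gamma=\langle f_z|{\cal A}^{-1}|f_z\rangle .
\]
Then $\det A=2\cF/\eps$ and $\langle\dot{\bV}'|A^{-1}|\dot{\bV}'\rangle=R^{2m-2}\eps^3\Gamma$, so that
\begin{equation}\label{eq:NEs}
 P_{\rm NE}(W)=\frac{g\,R^{1-m}}{Z_0\,\eps\sqrt{\cF\Gamma}}\;e^{\bar K-\beta\bS}.
\end{equation}
Positivity of $Q$ implies $\chi>0$ and $\cF>0$. The function $\chi^{-1/2}\exp(-\chi_\tau y^2/4\chi)$ solves the Feynman--Kac equation $\partial_\tau\psi=\psi_{yy}-u_{zz}y^2\psi/2$. Integrating it over the end point gives the Gel'fand--Yaglom formula
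\begin{equation}\label{eq:GY}
 \int\WW_1(\d y)\,\exp\Big(-\tfrac14\Big[Q[y]-\int y_\tau^2\,\d\tau\Big]\Big)=\sqrt{4\pi/\cF},
\end{equation}
where the bracket stands for $Q$ without its kinetic term.

By \eqref{eq:GY}, the derivatives of $\ln\cF$ with respect to the coefficients of $Q$ are multiples of the variance of $y(\tau)$. This variance is bounded by \eqref{eq:coer}. So if the potential of ${\cal A}$ is changed by $O(\delta)$ in both $L^1$ and $L^\infty$, and the boundary coefficients by $O(\delta)$, then $\ln\cF$ changes by $O(\delta)$.

Put $\omega_\delta(t)^2=2u_{zz}(z_\delta,t)$. By \eqref{eq:series}, up to such a change, $2u_{zz}(\bz)$ is $\omega_\delta(\eps\tau)^2$ plus the two frozen layer terms $2U_{zz}(\zeta)-\omega^2$. Now apply the Liouville transformation $\tilde\tau=\int_0^\tau\omega_\delta\,\d\tau'$, $\chi=\omega_\delta^{-1/2}\tilde\chi$. It adds $O(\eps^2)$ to the potential and $O(\eps)$ to the boundary coefficients, which is again admissible since $\eps^2L=O(\eps)$. What remains is a constant potential with one exponentially decaying perturbation at each end.

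The number $\cF$ is the Wronskian of the two solutions that equal $1$ and satisfy the boundary condition at either end. On the frozen half-line such a solution behaves as $\al e^{\omega\tau}$. Evaluating the Wronskian in the middle of the interval gives
\begin{equation}\label{eq:F}
 \cF=2\al^2\sqrt{\omega(0)\omega(T)}\;\exp\Big(\frac1\eps\int_0^T\!\omega_\delta\,\d t\Big)\big(1+O(\delta)\big).
\end{equation}
To find $\al$, take the Wronskian of the half-line solution with $\zeta_\tau$. It equals $2\lam f_z(\theta z_*)=n\kappa^2z_*^{2n-1}\theta^{m-1}$ at $\tau=0$, and $2\al\omega^2z_*\Lambda$ at infinity. Hence
\begin{equation}\label{eq:al}
 \al=\frac{\theta^{m-1}}{2(2n-m)\Lambda}.
\end{equation}
This depends only on $(p,m)$ and is the same at both ends.

For $\Gamma$ we use the trial function $\psi=f_z(z_\delta)/\omega_\delta^2$. Its residual in ${\cal A}\psi=f_z(\bz)$, including the boundary terms, is $O(1)$ in the dual of $H^1$. By \eqref{eq:coer}, $\Gamma=2\langle f_z|\psi\rangle-Q[\psi]+O(1)$. Since $f_z(z_*)^2/\omega^2=m\,bz_*^m/[2\lam(2n-m)]$, we get
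\begin{equation}\label{eq:G}
 \Gamma=\frac1\eps\int_0^T\frac{f_z(z_\delta)^2}{\omega_\delta^2}\,\d t+O(1)=\frac{m}{2\lam_0(2n-m)\,\eps}\big(1+O(\delta)\big).
\end{equation}
Finally, section \ref{sec:exp} gives
\begin{equation}\label{eq:d}
 \frac1{2\eps}\int_0^T\!\omega_\delta\,\d t-\bar K=\sum_{j=0}^{p-2}d_jR^j+O(\delta).
\end{equation}

We insert \eqref{eq:Sbar} and \eqref{eq:F}--\eqref{eq:d} into \eqref{eq:NEs}. The remaining power of $R$ is $R^{1-m}\eps^{-1/2}=R^{p/2-m}$. So $P_{\rm NE}$ has the form \eqref{eq:main2}, with
\begin{equation}\label{eq:C}
 C_*=\frac g\al\,\frac{\sqrt{\lam_0(2n-m)/m}}{[\omega(0)\omega(T)]^{1/4}},\qquad
 d_{p-2}=\frac{\Omega-n}2\int_0^T\!\kappa z_*^{\,p-2}\,\d t ,
\end{equation}
where $z_*$ and $\omega$ are taken at $\lam_0$. For even $V$, the quantities $v$, $f$ and $\eps$ are polynomials in $\delta^2$, and every $O(\delta)$ above becomes $O(\delta^2)$. Theorem \ref{th2} therefore follows from Theorem \ref{th1}.

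\section{Fluctuations at fixed temperature}\label{sec:fl}

We now prove Theorem \ref{th1}. By \eqref{eq:PD}, \eqref{eq:Sbar} and \eqref{eq:NEs} we have to show
\begin{equation}\label{eq:goal}
 D(1)=\frac{g\,\Theta}{\sqrt{2\pi}\,\Sigma}\big(1+O(\varrho^2)\big),
\end{equation}
where
\[
 \Theta=\sqrt{4\pi\hbar/\cF}\;e^{\bar K-\bar I/\hbar},\qquad \Sigma^2=2\eps^2\hbar\Gamma,\qquad \varrho^2=\hbar L .
\]
By section \ref{sec:det}, $\Theta=e^{-(\bar I+o(1))/\hbar}$, and $\eps/\Sigma$ lies between $c/\varrho$ and $C/\varrho$.

Let ${\cal T}_\eta$ be the set of paths within sup-distance $\eta$ of $\bz$ or, for even $m$, of $-\bz$. Appendices A and B prove that for every small fixed $\eta$, and for small $\delta$,
\begin{equation}\label{eq:two}
 \mu({\cal T}_\eta^{\,c})\le\Theta\,e^{-c/\hbar},\qquad \sup|D'|\le\Theta\,e^{o(1)/\hbar}.
\end{equation}
It remains to analyse the tube around $\bz$.

\subsection{The Gaussian reference measure}

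Put $z=\bz+\sqrt\hbar\,y$ and apply the Cameron--Martin formula. The terms of $I$ linear in $y$ cancel by \eqref{eq:ELE}. With \eqref{eq:GY} we obtain
\begin{equation}
 \mu(\d z)=\Theta\,e^{N(y)}\gamma(\d y).
\end{equation}
Here $\gamma$ is the centred Gaussian measure with Cameron--Martin norm $|h|^2=Q[h]/2$. The exponent $N$ consists of $K[z]-\bar K$ and the Taylor terms of $-J/\hbar$ of order three and higher. We write it as $\int{\sf n}(y(\tau),\tau)\,\d\nu$, where $\nu$ is Lebesgue measure on $[0,L]$ plus unit masses at the two ends. For $\sqrt\hbar\,|y|\le1$,
\begin{equation}\label{eq:nb}
 |{\sf n}_y|\le C\sqrt\hbar\,(1+y^2),\qquad |{\sf n}(y)+{\sf n}(-y)|\le C\hbar\,(1+y^4).
\end{equation}

By \eqref{eq:coer}, the variance of $y(\tau)$ is bounded and that of $y(\tau)-y(\tau')$ is at most $C|\tau-\tau'|$. The standard bound on Gaussian suprema \cite{AT}, applied on unit intervals, gives
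\begin{equation}\label{eq:sup}
 \gamma\big(\sqrt\hbar\,\|y\|_\infty>\eta\big)\le CLe^{-c\eta^2/\hbar}.
\end{equation}

The work satisfies $(w-1)/\Sigma=\xi+r$. The linear part $\xi=(\eps\sqrt\hbar/\Sigma)\int f_z(\bz)y\,\d\tau$ is a standard normal variable. The remainder is
\[
 r=\frac\eps\Sigma\int_0^L\big[f(\bz+\sqrt\hbar y)-f(\bz)-\sqrt\hbar f_z(\bz)y\big]\d\tau .
\]
Decompose $y=\xi h+y^\perp$, where $|h|=1$ and $y^\perp$ is independent of $\xi$. By \eqref{eq:coer}, $\|h\|_{L^2}\le C$, and so $\|h\|_{L^1}\le C\sqrt L$.

Choose a smooth odd function $\phi$ with $\phi(a)=a$ for $|a|\le\eta$, $0\le\phi'\le1$, $|\phi|\le2\eta$ and $|\phi''|\le C/\eta$. In $N$ and $r$ we replace $y$ by $\hat y=\phi(\sqrt\hbar y)/\sqrt\hbar$. This changes nothing inside the tube. In the estimates below, $C$ does not depend on $\eta\le1/2$.

\subsection{Estimates for the non-Gaussian terms}

We use two inequalities for Gaussian measures. Gradients and Lipschitz constants refer to the Cameron--Martin norm.
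\begin{enumerate}
\item[(a)] For convex $\Phi$, $\E\,\Phi(G-\E G)\le\E\,\Phi(\frac\pi2|\nabla G|\,{\sf z})$, where ${\sf z}$ is an independent standard normal variable (Maurey and Pisier \cite{Pisier}).
\item[(b)] If $G$ is $k$-Lipschitz, then $\gamma(G>\E G+a)\le e^{-a^2/2k^2}$ for $a>0$ \cite{Ledoux}.
\end{enumerate}
We write $\|\cdot\|_q$ for the $L^q$ norm with respect to $\gamma$.

Let $M=\sqrt\hbar\,\|1+\hat y^2\|_{L^2(\nu)}$. By \eqref{eq:coer} and \eqref{eq:nb}, $|\nabla N|\le CM$. Moreover, $M$ is $C\eta$-Lipschitz, and $\|M\|_q\le C_q\varrho$ for all finite $q$. By (b), $\E e^{aM^2}$ is bounded for any given $a$, provided that $\eta$ is small. The odd part of ${\sf n}$ has mean zero, so $\E N=O(\varrho^2)$. With (a) we conclude that, for a sufficiently small fixed $\eta$,
\begin{equation}\label{eq:N}
 \E N=O(\varrho^2),\qquad \|N\|_4=O(\varrho),\qquad \E e^{4N}=O(1).
\end{equation}

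Taylor's formula gives
\begin{gather*}
 |r|\le\frac{C\hbar}\varrho\int y^2\d\tau,\qquad
 |\partial_\xi r|\le\frac{C\hbar}\varrho\int|\hat y\,h|\,\d\tau,\qquad
 |\partial^2_\xi r|\le\frac{C\hbar}\varrho\int h^2\d\tau .
\end{gather*}
The even part of $\partial_\xi r$ is bounded by $C\hbar^{3/2}\varrho^{-1}\int y^2|h|\,\d\tau$. It follows that
\begin{equation}\label{eq:r}
 \|r\|_q+\|\partial_\xi r\|_q\le C_q\varrho,\quad |\partial_\xi r|\le C\eta\le\tfrac12,\quad
 |\partial_\xi^2r|\le C\varrho,\quad \E\,\partial_\xi r=O(\varrho^2).
\end{equation}
The same moment bounds hold for $N_0,M_0,r_0,r_0'$, the values of $N,M,r,\partial_\xi r$ at $y^\perp$. Indeed, $y^\perp$ is centred Gaussian with smaller covariance.

\subsection{The density}

By \eqref{eq:r}, the equation $\xi+r=a$ has exactly one root $\xi_a$ for each $y^\perp$, and $|\xi_a|\le2(|a|+|r_0|)$. Under the measure $e^N\gamma$, the variable $\xi+r$ therefore has the density $(2\pi)^{-1/2}\,\E e^{\Psi}$ at $a$, where
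\[
 \Psi=\big[-\tfrac12\xi^2+N-\ln(1+\partial_\xi r)\big]_{\xi=\xi_a}.
\]
Let $|a|\le\varrho$. We have $|N-N_0|\le C|\xi|(M_0+C\eta|\xi|)$. For small $\eta$ this implies
\[
 |\Psi-N_0+r_0'|\le C\big(\xi_a^2+M_0^2+r_0'^2+\varrho^2\big),\qquad \Psi\le N_0+CM_0^2+\ln2 .
\]
Hence $\E\Psi=O(\varrho^2)$, $\|\Psi\|_4=O(\varrho)$ and $\|e^\Psi\|_2=O(1)$. Since $|e^\Psi-1-\Psi|\le\Psi^2(1+e^\Psi)$, the Cauchy--Schwarz inequality gives $\E e^\Psi=1+O(\varrho^2)$.

By \eqref{eq:sup}, \eqref{eq:N} and Cauchy--Schwarz, the mass of $e^N\gamma$ outside the tube is $O(e^{-c/\hbar})$. For even $m$ the two tubes are disjoint and contribute equally. Using the first bound in \eqref{eq:two}, we find for $\Delta\le\varrho\Sigma$
\[
 \mu(|w-1|\le\Delta)=2\Delta\,\frac{g\,\Theta}{\sqrt{2\pi}\,\Sigma}\big(1+O(\varrho^2)\big)+O(\Theta e^{-c/\hbar}).
\]
Choose $\Delta=e^{-c/2\hbar}$. By the second bound in \eqref{eq:two}, the left-hand side divided by $2\Delta$ differs from $D(1)$ by $O(\Theta e^{-c/3\hbar})$. As $\Sigma\le C$ and $e^{-c/3\hbar}=O(\varrho^2)$, this proves \eqref{eq:goal}, and with it Theorem \ref{th1}.

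\section{Examples}\label{sec:ex}

\subsection{The breathing power law}

Let $V=k(t)x^p/p$, with $k>0$ and $\dot k\ne0$. Then $m=p$, $\kappa=k$ and $b=|\dot k|/p$. Since $v$ and $f$ do not depend on $\delta$, all expansions proceed in powers of $\eps$. Theorem \ref{th2} becomes
\begin{equation}
 P(W)\sim\frac{\rm const}{\sqrt{|W|}}\exp\Big(-\beta\big[s_{2p-2}|W|^{2-\frac2p}+s_p|W|+s_2|W|^{\frac2p}\big]-d_{p-2}|W|^{1-\frac2p}\Big).
\end{equation}
Stationarity in $\lam$ gives $s_p=B_0+B_T-\sigma/2$, with $B_t$ from \eqref{eq:B} at $\lam_0$. The prefactor $|W|^{-1/2}$ of the breathing parabola thus persists for all even $p$, but the exponential tail does not.

For $p=4$ the exponent contains $|W|^{3/2}$, $|W|$ and $|W|^{1/2}$. The quench form tested in \cite{Holubec} is $|W|^{-3/4}e^{-B|W|}$, which is consistent with their observation that the fitted $B$ does not converge. In general a quench gives the exponent $p/m$, whereas Theorem \ref{th3} gives $(2p-2)/m$. The two agree only at $p=2$.

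\subsection{The tilted double-well}

The pulling model of \cite{NE2} is a quartic double-well with leading term $ax^4$ and a force that changes at a constant rate $r$. Here $p=4$ and $m=1$. Both tails are asymptotic to $|W|$ times the exponential of a polynomial of degree six in $W$. Its leading term is $-4\beta a^2W^6/(r^6T^5)$.

\subsection{The evolving double-well}

The potential $V=\al_1x^4+\al_2(1-rt)x^2$ with $T=2/r$ and $\al_1,\al_2,r>0$ \cite{Sun} was treated numerically in \cite{NE}. It has $p=4$, $m=2$, $\sigma=-1$, $\kappa=4\al_1$ and $b=\al_2r$. Put $k(t)=2\al_2(1-rt)$ and $X=\kappa x^2$. The constraint fixes the time average of $X$ to be $\bar X=2\al_1|W|/\al_2$.

Write the multiplier as $3Y^2$. Then $4\kappa(\bS-|W|/2)$ is the stationary value in $Y$ of ${\cal I}(Y)+3TY^2\bar X$, where
\[
 {\cal I}(Y)=\min\Big\{\sum_{t=0,T}\big(\tfrac12X^2+kX\big)+\int_0^T\!\Big(\frac{\dot X^2}{4X}+X(X+k)^2-3Y^2X\Big)\d t\Big\}.
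\]
The instantaneous minimum lies at $X_*=\sqrt{Y^2+k^2/9}-2k/3$ and has the value
\[
 -2X_*^2(X_*+k)=-2Y^3+2kY^2-\tfrac13k^2Y-\tfrac2{27}k^3+O(1/Y).
\]
The kinetic term contributes $O(1/Y)$ in the bulk.

A layer with frozen $k$ starts at $X_0=2X_*^2/(3X_*+k)$. With $H=\sqrt{X_*(3X_*+2k)}$, its contribution is
\begin{align*}
 &\tfrac12X_0^2+kX_0+\int_{X_0}^{X_*}(X_*-X)\sqrt{1+\frac{2(X_*+k)}X}\;\d X\\
 &\quad=kX_*-\frac{kH}2+\frac{3Y^2}2\ln\frac{2X_*+k+H}{3X_*+k}\\
 &\quad=3\ell Y^2+(2-\sqrt3)kY-\frac{4-\sqrt3}6k^2+O(1/Y),\qquad \ell=\frac12\ln\frac{2+\sqrt3}3 .
\end{align*}
The layer action is homogeneous of degree two when $Y$ and $k$ have degree one and $\dot k$ has degree two. The variation of $k$ inside a layer therefore adds a pure number times $\dot k$, up to $O(1/Y)$. Time runs backwards in the second layer, so these two terms cancel. Terms odd in $k$ cancel as well, because $k(T-t)=-k(t)$. We are left with
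\[
 {\cal I}(Y)=-2TY^3+6\ell Y^2-\tfrac49T\al_2^2Y-\tfrac43(4-\sqrt3)\al_2^2+O(1/Y).
\]
The stationary point is $Y=\tilde X+O(1/\tilde X)$, where
\[
 \tilde X=\frac{2\al_1}{\al_2}|W|+\frac1T\ln\frac{2+\sqrt3}3 .
\]
Up to $O(1/|W|)$ the action equals
\begin{equation}
 S_\infty=\frac{|W|}2+\frac1{16\al_1}\Big[T\tilde X^3-\frac49T\al_2^2\tilde X-\frac43(4-\sqrt3)\al_2^2\Big].
\end{equation}

For the prefactor we have exactly $\ln{\cal N}=\frac32T\bar X=\frac32T\tilde X-3\ell$. The local frequency in the original units is $2H$, and its time integral is $2\sqrt3\,T\tilde X+O(1/\tilde X)$. Next, $\Pi=(1-y^2)^2(y^2+2)$ and $\theta^2=2/3$. The function $\Omega/\sqrt\Pi$ has the antiderivative $2\,{\rm artanh}\sqrt{3y^2/(y^2+2)}$. Equations \eqref{eq:Lam} and \eqref{eq:al} then give
\[
 \Lambda=3(2-\sqrt3)^2,\qquad 1/\al=12\sqrt6\,(2-\sqrt3)^2 .
\]
From \eqref{eq:C}, $C_*=3^{1/4}\sqrt{\al_1T}/(\al\,\al_2)$. Altogether, for $W\to-\infty$,
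\begin{equation}\label{eq:sun}
 P(W)=12\sqrt6\;3^{7/4}(2-\sqrt3)^{7/2}\,\frac{\sqrt{\al_1T}}{\al_2Z_0}\,
 e^{-\beta S_\infty-(\sqrt3-\frac32)T\tilde X}\big(1+O(1/|W|)\big).
\end{equation}
The expansion requires $\tilde X\gg2\al_2$. For the parameters of \cite{NE} this means $|W|\gg72$, which lies beyond the range sampled there.

\section{Conclusion}\label{sec:conc}

For polynomial potentials satisfying (H), the formula of Nickelsen and Engel is asymptotically exact in the tail at every temperature, with relative error $O(\beta^{-1}|W|^{-2/m})$. Its evaluation gives the universality classes \eqref{eq:main2}. The exponent $(2p-2)/m$ and the power $p/(2m)-1$ depend only on the degrees of the confinement and of the driving. The quench conjecture fails for these potentials because their far tails are produced adiabatically.

The results concern one degree of freedom. If the leading driving coefficient has zeros, or if $m$ is even and $V$ is not, we have obtained only the leading exponent. The optimal trajectory may then approach the origin or switch between wells, and the pre-exponential factor remains to be found.

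\appendix

\section{Localization of the path measure}

Let $u_*=\min_zu$ and $\tilde u=u-u_*$. Put $\hat u=\min(\tilde u,u_1)$, with a constant $u_1>\max_t|u^\circ(z_*)|$. Let $\hat I$ be the functional $I$ with $u$ replaced by $\hat u$, and let $B=B_0+B_T$ at $\lam_0$. By \eqref{eq:series},
\[
 \bar I=\int_0^Lu_*\,\d\tau+B+o(1).
\]
The truncation does not change $U$ on $[0,z_*]$, so it does not affect the minimization in section \ref{sec:layer}. As the wells are non-degenerate, $\sqrt{\hat u}$ is uniformly Lipschitz in $z$. Also $\hat u\ge c\min(1,d^2)$, where $d$ is the distance to the nearest well, and $v\ge cz^p-C\delta$.

\paragraph{The action gap.} We claim that for each $\eta>0$ and small $\delta$,
\begin{equation}\label{eq:gap}
 \inf\hat I\ge B-o(1),\qquad \inf_{z\notin{\cal T}_\eta}\hat I[z]\ge B+c_\eta,\quad c_\eta>0 .
\end{equation}
Take $\delta_k\to0$ and paths $z_k$ with $\limsup\hat I[z_k]\le B$. Their end points and kinetic energies are bounded. Along a subsequence, $z_k(\tau)$ and $z_k(L-\tau)$ converge locally uniformly and weakly in $H^1_{\rm loc}$.

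By lower semicontinuity, the actions \eqref{eq:half} of the two limits add up to at most $B$. Both limits are therefore the minimizers of section \ref{sec:layer}, up to sign for even $m$. It follows that $\hat I[z_k]\to B$, and that the action on $[l,L-l]$ tends to zero as first $k\to\infty$ and then $l\to\infty$.

On each unit interval in $[l,L-l]$, the path thus has small oscillation and comes close to a well. By continuity it stays uniformly close to one and the same well. Hence the sup-distance of $z_k$ from $\bz$, or for even $m$ from one of $\pm\bz$, tends to zero. This proves \eqref{eq:gap}.

Any path with $I\le\bar I$ consequently lies in the tubes, where $I$ is strictly convex by \eqref{eq:coer}. So $\bz$ and, for even $m$, $-\bz$ are the only minimizers of $I$. As they satisfy $w=1$, they are also the only constrained minimizers of $S$.

\paragraph{From action to measure.} Let $\mu^+=\exp(\int\tilde u\,\d\tau)\,\mu\ge\mu$. We show that
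\begin{equation}\label{eq:loc}
 \mu^+(\text{all paths})\le e^{-(\bar I-o(1))/\hbar},\qquad \mu^+({\cal T}_\eta^{\,c})\le e^{-(\bar I+c)/\hbar}.
\end{equation}
The second bound implies the first bound in \eqref{eq:two}. Since $|v_{zz}|\le C(1+\tilde u)$,
\[
 e^{\int u_*\d\tau/\hbar}\mu^+\le e^{CL}\exp\Big(-\frac1\hbar\Big[\tfrac12v(z_0,0)+\tfrac12v(z_L,T)+(1-C\hbar)\int\hat u\,\d\tau\Big]\Big)\WW_\hbar .
\]
Fix a small $\vartheta>0$. Divide $[0,L]$ into $L/l$ intervals of a small length $l$, which stays bounded away from zero as $\delta\to0$. Write $z=\tilde z+y$, where $\tilde z$ is the piecewise linear interpolation. Then $y$ consists of Brownian bridges independent of $\tilde z$. Because $\sqrt{\hat u}$ is Lipschitz,
\[
 (1-C\hbar)\,\hat u(\tilde z+y)\ge(1-\vartheta)\,\hat u(\tilde z)-C_\vartheta y^2 .
\]
For small $l$, depending on $\vartheta$, we have $\E\exp(C_\vartheta\int y^2\d\tau/\hbar)\le2^{L/l}$.

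The event $\|y\|_\infty>\eta/2$ has probability at most $(2L/l)\,e^{-\eta^2/4\hbar l}$. For small $l$ its contribution is below $e^{-(B+1)/\hbar}$. Outside this event, $z\notin{\cal T}_\eta$ implies $\tilde z\notin{\cal T}_{\eta/2}$.

In the integral over the nodes of $\tilde z$, including their Gaussian weights, the exponent times $-\hbar$ is at least
\[
 (1-\vartheta)\hat I[\tilde z]+\vartheta\Big[\tfrac12v(z_0,0)+\tfrac12v(z_L,T)+\tfrac14\int\tilde z_\tau^2\,\d\tau\Big].
\]
We bound the first term by \eqref{eq:gap}. The second integrates to at most $C\vartheta^{-L/2l}e^{C\delta/\hbar}$. All factors $e^{CL}$ are $e^{o(1)/\hbar}$, because $\hbar L\to0$. The two masses in \eqref{eq:loc}, multiplied by $e^{\int u_*\d\tau/\hbar}$, are therefore bounded by
\[
 e^{-[(1-\vartheta)B-o(1)]/\hbar}\quad\text{and}\quad e^{-[(1-\vartheta)(B+c_{\eta/2})-o(1)]/\hbar}+e^{-(B+1)/\hbar}.
\]
Since $\vartheta$ is arbitrary, \eqref{eq:loc} follows.

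\section{Smoothness of the density}

We use van der Corput's lemma \cite{Stein} in the following form. If $\varphi$ is a real polynomial of degree $m$ with leading coefficient $a$, and $\psi\in C^1$ vanishes at infinity, then $|\int e^{i\varphi}\psi|\le C_m|a|^{-1/m}\int|\psi'|$.

Let $h_1,\dots,h_{3m}$ be translates of a fixed smooth bump $h_1\ge0$, supported in disjoint unit intervals inside $(0,L)$. Under $\WW_\hbar$ we can write $z=z^\perp+\sum_j\xi_jh_j$, with independent Gaussian $\xi_j$ that are also independent of $z^\perp$. The supports are disjoint. So, given $z^\perp$, the $\xi_j$ remain independent under $\mu$, with densities proportional to $e^{-S_j(\xi_j)}$. Here
\[
 S_j'=\frac1\hbar\int\big(u_zh_j-\tfrac12z\,\partial_\tau^2h_j\big)\d\tau-\frac12\int v_{zzz}h_j\,\d\tau,
 \qquad |S_j'|\le\frac C\hbar\Big(1+\int_0^L\!\tilde u\,\d\tau\Big).
\]
Given $z^\perp$, the work $w$ is a sum of polynomials of degree $m$, one in each $\xi_j$. Their leading coefficients are $\eps\int bh_j^m\d\tau\ge c\eps$. Applying the lemma in each variable gives
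\[
 \Big|\int e^{iqw}\d\mu\Big|\le\frac C{(\eps|q|)^3}\int\prod_j|S_j'|\,\d\mu
 \le\frac{C\,\mu^+(\text{all paths})}{\hbar^{3m}(\eps|q|)^3}.
\]
For $|q|\le1$ we use the trivial bound by the total mass. Fourier inversion shows that $D$ exists and is $C^1$. Since $1/\eps\le C/\hbar$, the first bound in \eqref{eq:loc} gives the second bound in \eqref{eq:two}.

\section{General protocols}

We prove Theorem \ref{th3}. The representation \eqref{eq:gir} does not need (H), and the event in question is $\{w[z]\ge1\}$. Note that $1/(\hbar\eps)=\beta R^{2n}$. Define $z_*$ and $\lam_0$ as before, with $b$ modified as in the theorem. For odd $m$, give $z_*$ the sign of the original $b$.

For the upper bound, multiply \eqref{eq:gir} by $e^{\lam_0(w-1)/\hbar\eps}$, which is at least $1$ on the event. The time integrand in the exponent is then
\[
 -\frac1\hbar\Big(u-\frac\hbar2v_{zz}-\frac\sigma2\delta^{2n-m}f\Big),\qquad \lam=\lam_0 .
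\]
The minimum of the bracket over $z$ converges to $u^\circ(z_*)$, uniformly in $t$. The end points contribute at most $e^{C/\hbar}$. Therefore
\[
 \limsup\hbar\eps\ln{\rm Prob}(w\ge1)\le-\lam_0-\int_0^Tu^\circ(z_*)\,\d t=-s_{2n}.
\]

For the lower bound, take a smooth function $Z(t)$ with $\int bZ^m\d t>1$, using the original $b$. For small $\eta$ and $\delta$, the $\eta$-tube around $Z(\eps\tau)$ lies in $\{w\ge1\}$. By the Cameron--Martin formula and the Brownian small-ball estimate, its $\WW_\hbar$-measure is at least $c\eta\exp(-C\eps/\hbar-C\hbar L/\eta^2)$. On the tube, the density \eqref{eq:gir} is at least
\[
 \exp\Big(-\frac1{\hbar\eps}\Big[\frac14\int_0^T\kappa^2Z^{2n}\d t+O(\eta)+o(1)\Big]\Big).
\]
Let $\delta\to0$, then $\eta\to0$, and finally $Z\to z_*$ in $L^{2n}$. This gives the matching bound $-s_{2n}$.

\end{document}
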